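\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sc}{\mathbb S}
\newcommand{\LL}{\mathbb L}
\newcommand{\II}{\mathbb I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ui}{\mathbb U^{\imath}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\End}{\operatorname{End}}

\title[Affine Schur duality in all ranks]{Three-parameter Schur duality of affine type C in all ranks}
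\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the three-parameter Hecke algebra of affine type $C_d$ is the full centralizer of a coideal subalgebra of quantum affine $\mathfrak{sl}_N$ on tensor space, for all $N\ge2$ and all $d$. We determine the image of the coideal subalgebra, which is the whole Schur algebra exactly when $d<N$. For generic $q$, exactly $\lfloor d/N\rfloor$ central elements are needed to complete the duality. With divided powers, the results extend to every commutative ground ring, the last one under a necessary and sufficient condition on $q$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Jimbo \cite{Ji86}, the quantum group and the Hecke algebra of type A are mutual centralizers on a tensor space. In type B the quantum group is replaced by a coideal subalgebra, or $\imath$quantum group \cite{BW18,BWW18}. Fan, Lai, Li, Luo, Wang and Watanabe \cite{FL3W2} proved such a duality between the Hecke algebra $\HH$ of affine type $C_d$ with three parameters and a coideal subalgebra $\Ui$ of $\mathbb U(\widehat{\mathfrak{sl}}_N)$. It has four variants $\jmath\jmath,\jmath\imath,\imath\jmath,\imath\imath$, with $N=2r+2$, $2r+1$, $2r+1$, $2r$ respectively. Their ground field is $\FF=\mathbb Q(q,q_0,q_1)$, and they assume $r\ge d$. This makes the regular $\HH$-module a summand of the tensor space $\TT=\VV^{\otimes d}$, and both halves of their proof use that summand.

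Our aim is to settle the duality for all $r$ and $d$, over any nonzero commutative ring $\kk$ with units $q,q_0,q_1$. Let $\Sc=\End_\HH(\TT)$ be the Schur algebra. Let $\LL\subseteq\Sc$ be the Lusztig algebra, generated by the weight idempotents and the divided powers of the Chevalley generators (\S\ref{ss:L}). Let $Z=\kk[z_1,\dots,z_d]$ be the center of $\HH$, with its standard generators (\S\ref{ss:H}). Put
\[
p=\lfloor d/N\rfloor,\qquad \nu_j=1+q^{2j}+q^{4j}+\dots+q^{2(N-1)j}.
\]

\begin{main}
In each of the four variants, the following hold for all $r,d\ge1$ and all $\kk$.
\begin{enumerate}
\item $\End_\LL(\TT)=\End_\Sc(\TT)\simeq\HH^{op}$.
\item $\LL=\Sc$ if and only if $d<N$. For $d\ge N$, the algebra $\LL$ consists exactly of the $s\in\Sc$ whose transfer $\theta_1(s)$ (\S\ref{ss:transfer}) is independent of the spectral parameter.
\item $\Sc=\LL Z$ if and only if $\nu_1,\dots,\nu_p$ are invertible in $\kk$. In that case $\Sc=\LL[z_1,\dots,z_p]$. Fewer than $p$ elements of $Z$ never suffice.
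\item If $\kk$ is a field and $q$ is not a root of unity, then $\LL$ is the image of $\Ui$.
\end{enumerate}
\end{main}

For example, the $\jmath\jmath$-duality of \cite{FL3W2}, proved there for $d\le r$, holds exactly for $d\le 2r+1$, and its Hecke half holds for every $d$.

In affine type A, Lusztig \cite{Lu99} found that the quantum group need not map onto the Schur algebra, and he described its image by aperiodic matrices. Aperiodic bases and transfer maps in affine type C were constructed geometrically in \cite{FL3W}, for one generic parameter. In that specialization the bound $d<N$ can be read off from their bases. Luo and Yu \cite{LY25} obtained multiplication formulas and stabilization with three parameters, and they note that the Chevalley generators do not generate $\Sc$ in general. A surjectivity theorem for specialized K-theoretic convolution algebras appears in \cite{LSX26}. The model for (3) is the decomposition of the generic Hall algebra of a cyclic quiver into its composition algebra and a central polynomial algebra \cite{Sc00,DDF12}.

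The Hecke half in small rank is recent even in type A. There it was conjectured in \cite[3.8.8]{DDF12}. Fu and Hu \cite{FH26} proved it over fields of characteristic zero with $q$ not a root of unity, by localizing at height one primes of the center; see \cite{Fu26} for $q=1$. Our proof of (1) is also a codimension two argument, but it uses explicit regular sequences. As a byproduct it extends the theorem of Fu and Hu to all commutative rings.

Our main tool is a leading term for elements of $\Sc$ whose combinatorics does not depend on the parameters. The resulting filtration by dominant weights resembles the one used for Coulomb branches in \cite{BFN18}.

Section~\ref{sec:alg} sets up the four variants in a uniform notation. Leading terms are studied in Section~\ref{sec:lead}, and parts (2) and (4) are proved in Section~\ref{sec:L}. Section~\ref{sec:dual} contains parts (1) and (3), and Section~\ref{sec:A} treats type A.

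\section{Hecke algebras and $\imath$quantum groups}\label{sec:alg}

This section recalls the commuting actions of \cite{FL3W2} and defines $\LL$. We regard $\kk$ as an algebra over $\cA=\ZZ[q^{\pm1},q_0^{\pm1},q_1^{\pm1}]\subset\FF$, and we write
\[
\kappa=q^{-1}-q,\qquad \kappa_0=q_0^{-1}-q_1,\qquad \beta=q_0^{-1}q_1 .
\]

\subsection{The Hecke algebra}\label{ss:H}
The algebra $\HH$ is generated by $P=\kk[X_1^{\pm1},\dots,X_d^{\pm1}]$ and $T_0,\dots,T_{d-1}$. The relations are the braid relations of type $C_d$ and
\begin{gather*}
(T_0-q_0^{-1})(T_0+q_1)=0,\qquad T_0X_1^{-1}T_0=\beta X_1+(\beta-1)T_0,\\
(T_a-q^{-1})(T_a+q)=0,\qquad T_aX_aT_a=X_{a+1}\quad(a>0),\\
T_aX_b=X_bT_a\quad(b\ne a,a+1).
\end{gather*}
Omitting $T_0$ gives the subalgebra $\HH_A$ of affine type A. Let $W$ be the finite group of signed permutations, acting on $d$-tuples from the right. Its generator $\sigma_0$ negates the first entry, and $\sigma_a$ swaps the entries in positions $a$ and $a+1$. Recall that $\{T_w\}_{w\in W}$ is a left and a right $P$-basis of $\HH$, and that the center is $Z=P^W$; cf.\ \cite{Lu89}. It is generated by the elementary symmetric polynomials
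\[
z_j=e_j(X_1+X_1^{-1},\dots,X_d+X_d^{-1}).
\]

We use the intertwiners
\[
\Phi_0=T_0(X_1-X_1^{-1})-\kappa_0X_1-(1-\beta),\qquad
\Phi_a=T_a(1-X_aX_{a+1}^{-1})-\kappa\quad(a>0).
\]
The relations give $y\Phi_a=\Phi_ay^{\sigma_a}$ for $y\in P$ and $a\ge0$. With $\chi(X)=q_1X-(1-\beta)-q_0^{-1}X^{-1}$, they also give
\begin{equation}\label{eq:square}
\Phi_0^2=\chi(X_1)\chi(X_1^{-1}),\qquad
\Phi_a^2=(q-q^{-1}X_aX_{a+1}^{-1})(q-q^{-1}X_a^{-1}X_{a+1}).
\end{equation}

\subsection{The tensor module}
In type $\jmath\jmath$, the module $\VV$ has a basis $\{v_k\}_{k\in\ZZ}$, with period $2r+2$. The types $\jmath\imath$, $\imath\jmath$, $\imath\imath$ arise by deleting the indices congruent to $r+1$, to $0$, or to either. We renumber the remaining indices consecutively and compatibly with $k\mapsto-k$. The index set becomes $\II=\ZZ$ in types $\jmath\jmath,\jmath\imath$ and $\II=\frac12+\ZZ$ in types $\imath\jmath,\imath\imath$, and the period becomes $N$. Put
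\[
I=\II/N\ZZ,\qquad \Omega=\II\cap(-N/2,N/2].
\]
Congruences and Kronecker deltas are taken modulo $N$.

For $f\in\II^d$, write $M_f=v_{f_1}\otimes\dots\otimes v_{f_d}\in\TT$. Let $\ve_1,\dots,\ve_d$ be the standard basis of $\ZZ^d$, and put $\ve_J=\sum_{a\in J}\ve_a$. The right action of $\HH$ from \cite[\S2.4]{FL3W2} has $M_fX_a=M_{f-N\ve_a}$, so $\TT$ is $P$-free on $\{M_f\}_{f\in\Omega^d}$. The action is determined by the following formulas for $f\in\Omega^d$, $k\in\Omega$ and $a>0$, where $T_0$ acts on the first factor:
\[
M_fT_a=\begin{cases}M_{f\sigma_a}&f_a<f_{a+1},\\ q^{-1}M_f&f_a=f_{a+1},\\ M_{f\sigma_a}+\kappa M_f&f_a>f_{a+1},\end{cases}
\qquad
v_kT_0=\begin{cases}q_0^{-1}v_0&k=0,\\ v_{-k}&0<k<N/2,\\ \beta v_{-k}&k=N/2,\\ \beta v_{-k}+\kappa_0v_k&k<0.\end{cases}
\]
It is defined over $\cA$, and hence over $\kk$.

\begin{lem}\label{lem:Phi}
Put $\alpha_0=\ve_1$ and $\alpha_a=\ve_a-\ve_{a+1}$. For all $f\in\II^d$ we have
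\[
M_f\Phi_a=\sum_j c_{a,j}(f)\,M_{f\sigma_a-j\alpha_a},
\]
where $-N\le j\le N$ if $a=0$, and $0\le j\le N$ if $a>0$. The two extreme coefficients are units. They depend only on $f_1\bmod N$ if $a=0$, and only on $f_a-f_{a+1}\bmod N$ if $a>0$. For $a>0$ we have $c_{a,0}(f)=q^{\delta_{f_a,f_{a+1}}}$.
\end{lem}

\begin{proof}
Since $y\Phi_a=\Phi_ay^{\sigma_a}$, we may assume $f\in\Omega^d$. Let $a>0$. If $f_a=f_{a+1}$, then $M_f\Phi_a=qM_f-q^{-1}M_{f-N\alpha_a}$. Otherwise
\[
M_f\Phi_a=M_{f\sigma_a}-\kappa M_{f\sigma_a-j\alpha_a}-M_{f\sigma_a-N\alpha_a},
\]
where $0<j<N$ and $j\equiv f_{a+1}-f_a$. For $a=0$ we compute
\[
v_k\Phi_0=\begin{cases}
q_1v_{-N}-(1-\beta)v_0-q_0^{-1}v_N&k=0,\\
v_{-k-N}-\kappa_0v_{k-N}-(1-\beta)v_k-v_{-k+N}&0<k<N/2,\\
\beta v_{-k-N}-\kappa_0v_{-k}-v_{-k+N}&k=N/2,\\
\beta v_{-k-N}-(1-\beta)v_k-\kappa_0v_{k+N}-\beta v_{-k+N}&k<0.
\end{cases}
\]
All assertions can be read off from these formulas.
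\end{proof}

\subsection{The $\imath$quantum group}
For $i\in I$, let $E_iv_{k+1}=\delta_{i,k}v_k$, $F_iv_k=\delta_{i,k}v_{k+1}$ and $K_iv_k=q^{\delta_{i,k}-\delta_{i+1,k}}v_k$. These act on $\TT$ through the comultiplication
\[
E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+K_i\otimes F_i,\qquad K_i\mapsto K_i\otimes K_i.
\]
Put $i^*=-i-1$. Over a field in which $q$ is not a root of unity, $\Ui$ is generated by the elements $K_iK_{i^*}^{-1}$ and
\[
B_i=E_i+\xi_iF_{i^*}K_i^{-1}+\varsigma_iK_i^{-1}\qquad(i\in I).
\]
Here $\xi_i=1$ and $\varsigma_i=0$, with the following exceptions whenever the subscript lies in $I$:
\begin{gather*}
\xi_0=q_0^{-1},\qquad \xi_{-1}=q^{-1}q_1,\qquad \xi_{N/2-1}=q^{-1},\qquad \xi_{N/2}=\beta^{-1},\\
(\xi,\varsigma)_{-1/2}=\big(q\beta,\ \kappa_0/\kappa\big),\qquad
(\xi,\varsigma)_{(N-1)/2}=\big(q\beta^{-1},\ (\beta^{-1}-1)/\kappa\big).
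\end{gather*}
The $B_i$ are the generators $\mathbf e_i,\mathbf f_i,\mathbf t_0,\mathbf t_r$ of \cite{FL3W2}. They commute with $\HH$ by \cite[\S3.2, \S4]{FL3W2}; that verification reduces to $d=1$, so it is valid for all $r,d$. We also allow $r=1$ in type $\imath\imath$, where the two generators act as restrictions of generators of types $\jmath\imath$ and $\imath\jmath$. Thus we have a homomorphism $\Psi:\Ui\to\Sc$.

\subsection{Divided powers}\label{ss:L}
An operator on $\TT$ has \emph{degree} $e$ if it lowers $\sum_af_a$ by $e$. We say that $s$ \emph{lifts} an operator $Y$ of degree $e$ if $s-Y$ is a sum of operators of degree $<e$. Products of lifts are lifts of products.

Let $[k]!$ be the symmetric quantum factorial. The operator $E_i^{(k)}=E_i^k/[k]!$ is given by
\begin{equation}\label{eq:E}
E_i^{(k)}M_f=\sum_Jq^{\eta(f-\ve_J,J)}M_{f-\ve_J},\qquad
\eta(g,J)=\sum_{\substack{a\in J,\ b\notin J\\ a<b}}(\delta_{g_b,g_a+1}-\delta_{g_b,g_a}),
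\end{equation}
where $J$ runs over the $k$-subsets of $\{a\mid f_a\equiv i+1\}$. Similarly, $F_i^{(k)}$ is defined over $\cA$.

If $i\ne i^*$, put $B_i^{(k)}=B_i^k/[k]!$. The two summands of $B_i$ $q^2$-commute. So $B_i^{(k)}$ is $E_i^{(k)}$ plus an $\cA$-linear combination of the $E_i^{(k-l)}F_{i^*}^{(l)}K_i^{-l}$ with $l\ge1$.

If $i=i^*$, then $i$ and $i+1$ are the new names of $x-1$ and $x+1$, for a deleted index $x\in\{0,r+1\}$. We define $B_i^{(k)}$ as the restriction of the $\jmath\jmath$-operator $B_{x-1}^{(k)}B_x^{(k)}$; this way of resolving a fixed node follows \cite{FL3W}. The right factor moves $k$ entries from $x\pm1$ to $x$, and the left factor moves all of them out again, so $\TT$ is preserved. The component of top degree is $E_{x-1}^{(k)}E_x^{(k)}$, which by \eqref{eq:E} restricts to $E_i^{(k)}$.

In both cases $B_i^{(k)}\in\Sc$ is defined over $\cA$, hence over $\kk$, and it has two properties.
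\begin{enumerate}
\item[(B1)] $B_i^{(k)}$ lifts $E_i^{(k)}$.
\item[(B2)] Each $M_g$ occurring in $B_i^{(k)}M_f$ arises from $f$ by subtracting $1$ from some entries $\equiv i+1$ and adding $1$ to some entries $\equiv i^*$.
\end{enumerate}
For a $W$-orbit $\lambda\subseteq I^d$, let $1_\lambda\in\Sc$ be the projection onto the span of the $M_f$ with $f\bmod N\in\lambda$. The \emph{Lusztig algebra} $\LL$ is the $\kk$-subalgebra of $\Sc$ generated by all $1_\lambda$ and all $B_i^{(k)}$.

\section{Leading terms in the Schur algebra}\label{sec:lead}

In this section we find the constraints that commutation with $\HH$ puts on the leading term of an operator. We then describe operators whose products have all the permitted leading terms.

\subsection{Symbols}
Let $s\in\End_P(\TT)$ and $m\in\ZZ^d$. Denote by $s_m(g)$ the coefficient of $M_g$ in $sM_{g+m}$. It depends only on $g\in I^d$, and the \emph{support} $\{m\mid s_m\ne0\}$ is finite. We have
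\begin{equation}\label{eq:prod}
(ss')_n(g)=\sum_{m+m'=n}s_m(g)\,s'_{m'}(g+m).
\end{equation}
Put $|m|=\sum_am_a$. Define a total order $\prec$ on $\ZZ^d$ by comparing $(|m|,m_d,m_{d-1},\dots)$ lexicographically. The largest element $m$ of the support is the \emph{leading weight} of $s$, and $s_m$ is the \emph{leading coefficient}.

Call $m$ \emph{dominant} if $0\le m_1\le\dots\le m_d$, that is, if $m$ is the largest element of $mW$. Its stabilizer $W_m$ is then generated by simple reflections, and only finitely many dominant weights precede it. For $k\le d$, the smallest dominant weight with $|m|=k$ is $\omega_k=(0^{d-k},1^k)$.

\begin{prop}\label{prop:lead}
Let $0\ne s\in\Sc$ have leading weight $m$.
\begin{enumerate}
\item We have $m'w\preceq m$ for all $m'$ in the support and all $w\in W$. In particular, $m$ is dominant.
\item For $w\in W$ and $g\in I^d$, the value $s_{mw}(gw)$ is a unit multiple of $s_m(g)$.
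\item The function $s_m$ is $W_m$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $<$ be any translation invariant total order on $\ZZ^d$. Fix $a$, and write $\sigma=\sigma_a$, $\alpha=\alpha_a$. Let $n$ be the $<$-largest element of the support, and let $n'$ be the element of the support for which $n'\sigma$ is $<$-largest. Let $j_0$ be the extreme index in Lemma~\ref{lem:Phi} for which $j_0\alpha$ is $<$-largest, and put $c=c_{a,j_0}$. Note that $N$ divides $j_0$.

Expand both sides of $(sM_f)\Phi_a=s(M_f\Phi_a)$ in the vectors $M_{f\sigma-y}$. On the left only $y\le n'\sigma+j_0\alpha$ occur, and the extreme coefficient is $s_{n'}(f-n')\,c(f-n')$. On the right only $y\le n+j_0\alpha$ occur, and the extreme coefficient is $c(f)\,s_n(f\sigma-n)$. Each of these is nonzero for some $f$, because $c$ takes unit values. Hence $n'=n\sigma$, and
\begin{equation}\label{eq:vertex}
c(g)\,s_{n\sigma}(g)=c(g+n\sigma)\,s_n(g\sigma)\qquad(g\in I^d).
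\end{equation}

By induction on the length of $w$, the weight $mw$ is the largest element of the support for the order obtained by transporting $\prec$ along $w$. This gives (1), and \eqref{eq:vertex} gives (2). If $m\sigma=m$, then $c(g+m)=c(g)$ by Lemma~\ref{lem:Phi}, and (3) follows.
\end{proof}

A \emph{symbol} $[m,g]$ is a pair consisting of a dominant weight $m$ and an orbit $gW_m\subseteq I^d$. It \emph{occurs} in $s$ if $m$ is the leading weight of $s$ and $s_m(g)\neq0$. We say that $s$ \emph{has symbol} $[m,g]$ if moreover $s_m$ is the characteristic function of $gW_m$. Induction on the leading weight gives the following.

\begin{cor}\label{cor:basis}
Let $\Xi$ be a set of symbols and $\mathbb M\subseteq\Sc$ a $\kk$-submodule. Suppose that only symbols in $\Xi$ occur in elements of $\mathbb M$, and that for each symbol in $\Xi$ we are given an element of $\mathbb M$ having that symbol. Then these elements form a basis of $\mathbb M$.
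\end{cor}

\subsection{Semisimple operators}
The \emph{content} of a family of residues is the vector $\bn=(n_i)\in\NN^I$ of their multiplicities. Write $\mathbf e_i$ for the unit vectors of $\NN^I$, and put $\bd=\sum_i\mathbf e_i$. Define $Y_\bn\in\End_P(\TT)$, of degree $|\bn|=\sum_in_i$, by
\[
(Y_\bn)_{\ve_J}(g)=q^{\eta(g,J)}\quad\text{if $(g_a)_{a\in J}$ has content $\bn$},
\]
all other coefficients being zero. Thus $Y_{k\mathbf e_i}=E_i^{(k)}$, and $Y_\bn=0$ if $|\bn|>d$. These operators are modeled on the semisimple generators of the Hall algebra of a cyclic quiver \cite{VV99,DDF12}.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item Let $1\le k\le d$, and let $s\in\Sc$ have leading weight $\preceq\omega_k$. Then $s$ lifts the unique linear combination $Y$ of the operators $1_\lambda Y_\bn$, $|\bn|=k$, for which $Y_{\omega_k}=s_{\omega_k}$.
\item Every $[m,g]$ with $m\ne0$ is the symbol of a product of $m_d$ operators $1_\lambda Y_\bn$ with $\bn\ne0$. The symbols with $m=0$ are those of the $1_\lambda$.
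\end{enumerate}
\end{lem}

\begin{proof}
If $\ve_J=\omega_k$, then $\eta(g,J)=0$. So $1_\lambda Y_\bn$ has symbol $[\omega_k,g]$ when $\lambda=gW$ and $\bn$ is the content of the last $k$ entries of $g$. This is a bijection between the nonzero $1_\lambda Y_\bn$ with $|\bn|=k$ and the symbols of weight $\omega_k$.

(1) By Proposition~\ref{prop:lead}, the operator $Y$ exists, $s$ has no component of degree $>k$, and its component of degree $k$ is supported on the $\ve_J$ with $|J|=k$. We may assume $s_{\omega_k}\ne0$. Suppose $a\notin J$ and $a+1\in J$, and use an order for which $n=\ve_J$ is the largest element of the support. Then $n\sigma_a=n+\alpha_a<n$, so $j_0=0$, and \eqref{eq:vertex} reads
\[
s_{n\sigma_a}(g)=q^{\delta_{g_{a+1},g_a+1}-\delta_{g_{a+1},g_a}}\,s_n(g\sigma_a).
\]
The coefficients of $Y$ satisfy the same recursion. Hence $s_{\ve_J}=Y_{\ve_J}$ whenever $|J|=k$.

(2) Write $m=\omega_{k_1}+\dots+\omega_{k_l}$, where $l=m_d$ and $k_j=\#\{a\mid m_a\ge j\}$. Take as $j$th factor the operator with symbol $[\omega_{k_j},\,g+\omega_{k_1}+\dots+\omega_{k_{j-1}}]$. By \eqref{eq:prod}, the product has support $\preceq m$, and its coefficient at $m$ is the characteristic function of a set $\mathcal O$. We have $gW_m\subseteq\mathcal O$, since $W_m$ fixes each $\omega_{k_j}$. Conversely, let $h\in\mathcal O$. Its first $d-k_1$ entries are a signed permutation of those of $g$, and for each $j$ its last $k_j$ entries are a permutation of those of $g$. Hence $h\in gW_m$.
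\end{proof}

The next identity is a form of the higher quantum Serre relations.

\begin{lem}\label{lem:Serre}
If $c=n_i-n_{i+1}>0$, then $\displaystyle\sum_{k=0}^{n_i}(-q^{c-1})^kE_i^{(k)}Y_{\bn-k\mathbf e_i}=0$.
\end{lem}

\begin{proof}
Fix $(m,g)$ at which some summand has a nonzero coefficient. Put
\[
D=\{a\mid m_a=2\},\quad G=\{a\mid m_a=1,\ g_a=i\},\quad G'=\{a\mid m_a=1,\ g_a=i+1\}.
\]
Then $g_a=i$ on $D$, and we have $|G|+|D|=n_i$ and $|G'|+|D|=n_{i+1}$. By \eqref{eq:prod}, the coefficient of the whole sum at $(m,g)$ is
\[
\sum_{K\subseteq G}(-q^{c-1})^{|D|+|K|}q^{e(K)},\qquad
e(K)=\eta(g,D\cup K)+\eta\big(g+\ve_{D\cup K},\{a\mid m_a>0\}\setminus K\big).
\]
Adding $a\in G\setminus K$ to $K$ affects only the terms of $e(K)$ indexed by pairs $\{a,b\}$. If $b\in G$, the pair changes $e(K)$ by $+1$ for $b<a$ and by $-1$ for $b>a$, whether or not $b\in K$. If $b\in G'$, the signs are opposite. For all other $b$ the change is $0$. So the total change is $2h(a)-c+1$, where
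\[
h(a)=\#\{b\in G\mid b<a\}-\#\{b\in G'\mid b<a\}.
\]
The coefficient is therefore a multiple of $\prod_{a\in G}(1-q^{2h(a)})$. Since $|G|>|G'|$, some $a\in G$ has $h(a)=0$.
\end{proof}

\section{The image of the $\imath$quantum group}\label{sec:L}

In this section we determine the symbols that occur in $\LL$, and we deduce an intrinsic description of $\LL$ inside $\Sc$.

\subsection{Transfer maps}\label{ss:transfer}
We use a version, with spectral parameters, of the transfer maps of \cite{Lu00,FL3W}. Let $\bu\in\Omega^N$ list $\Omega$ in increasing order. Define $\pi:\VV^{\otimes N}\to\kk[t^{\pm1}]$ as follows. For $f\in\Omega^N$, put $\pi(M_f)=(-q)^{l}$ if $f$ is a permutation of $\bu$ with $l$ inversions, and $\pi(M_f)=0$ otherwise. Extend by
\[
\pi(vX_a)=q^{2a-2}\,t\,\pi(v).
\]
Then $\pi(M_{\bu-m})$ is a unit multiple of $t^{|m|/N}$ if $\bu-m$ has distinct residues, and is zero otherwise.

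The assignment $T_a\mapsto-q$, $X_a\mapsto q^{2a-2}t$ is a character of the affine Hecke algebra of type A on $N$ letters. The module $\VV^{\otimes N}$ is induced from the module of the finite Hecke algebra spanned by $\{M_f\}_{f\in\Omega^N}$. It follows that $\pi(vT_a)=-q\,\pi(v)$ for $0<a<N$. If $q+q^{-1}$ is invertible, the sign quotient of that finite module is the top $q$-exterior power, which is free of rank one. In that case $\pi$ is the canonical map from $\VV^{\otimes N}$ to its tensor product with the character.

For $1\le j\le p$, divide the last $jN$ positions into $j$ consecutive \emph{blocks} of size $N$. For $s\in\End_P(\TT)$ put
\[
\pi_j=1\otimes\pi^{\otimes j}:\TT\to\VV^{\otimes(d-jN)}\otimes\kk[t_1^{\pm1},\dots,t_j^{\pm1}],\qquad
\theta_j(s)(v)=\pi_j\,s(v\otimes M_\bu^{\otimes j}).
\]
We view $\theta_j(s)$ as a matrix indexed by $\II^{d-jN}$ with entries in $\kk[t_1^{\pm1},\dots,t_j^{\pm1}]$. We call it \emph{constant} if its entries lie in $\kk$. If $q+q^{-1}$ is invertible, every $s\in\End_{\HH_A}(\TT)$ descends along $\pi_j$ to $\theta_j(s)$. So in that case $\theta_j$ is multiplicative on $\End_{\HH_A}(\TT)$.

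\begin{lem}\label{lem:const}
If $s\in\LL$, then $\theta_j(s)$ is constant.
\end{lem}

\begin{proof}
It suffices to treat monomials in the generators. These are defined over $\cA$, so we may work over $\FF$, where $\theta_j$ is multiplicative. By (B2), a generator changes the sum of the entries of a block $\bu$ by at most $1$. This is less than $N$, so only the power $t^0$ can occur.
\end{proof}

\subsection{Aperiodic symbols}
To $(m,g)\in\NN^d\times I^d$ we attach its \emph{multisegment}, the multiset of the pairs $(g_a,m_a)$ with $m_a>0$. We call such a pair a segment with \emph{head} $g_a$ and \emph{length} $m_a$. Following \cite{Lu99}, a multisegment or a symbol is \emph{aperiodic} if, for every $l\ge1$, some residue is not the head of a segment of length $l$.

\begin{lem}\label{lem:upper}
Let $d\ge N$ and $s\in\Sc$. If $\theta_1(s)$ is constant, then only aperiodic symbols occur in $s$.
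\end{lem}

\begin{proof}
Suppose that $[m,g]$ occurs in $s$ and that every residue is the head of a segment of length $l\ge1$. Choose a permutation $w$ with $mw=(m',l^N)$ and $gw\equiv(h,\bu-l^N)$, where $l^N=(l,\dots,l)$. By Proposition~\ref{prop:lead}(2), $s_{mw}(gw)\ne0$. The term of degree $l$ in the coefficient of $M_h$ in $\theta_1(s)M_{h+m'}$ is
\[
\sum_{n\in\ZZ^N,\ |n|=Nl}s_{(m',n)}(h,\bu-n)\,\pi(M_{\bu-n}).
\]
Let $n\ne l^N$. Then the dominant element of $(m',n)W$ is $\succ m$. Indeed, if $n$ has a negative entry, this element has larger degree. Otherwise $n$ has an entry $>l$, and the element is larger lexicographically. By Proposition~\ref{prop:lead}(1), only $n=l^N$ contributes. So the sum is nonzero, and $\theta_1(s)$ is not constant.
\end{proof}

The monomials in the next proof come from the generic extension algorithm for cyclic quivers; cf.\ \cite{Lu99,DDX07}.

\begin{lem}\label{lem:lower}
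Every aperiodic symbol is the symbol of a unit multiple of a product $1_\lambda B_{i_1}^{(k_1)}\cdots B_{i_l}^{(k_l)}$.
\end{lem}

\begin{proof}
For $C=(m,g)\in\NN^d\times I^d$, $i\in I$ and $l\ge1$, put
\[
R_{i,l}(C)=\#\{(a,e)\mid 0\le e\le m_a-l,\ g_a+e\equiv i\}.
\]
The difference $R_{i,l}-R_{i-1,l+1}$ counts the segments with head $i$ and length $\ge l$. So the array $R(C)$ and the multisegment of $C$ determine each other. For each aperiodic multisegment $A$ we construct a monomial $E_A$ in the $E_i^{(k)}$ with two properties:
\begin{enumerate}
\item[(i)] if $(E_A)_m(g)\ne0$, then $R(m,g)\le R(A)$ entrywise;
\item[(ii)] if $(m,g)$ has multisegment $A$, then $(E_A)_m(g)$ is a power of $q$.
\end{enumerate}

We use induction on the total length, starting with $E_\emptyset=1$. Let $A\ne\emptyset$. Let $l_i$ be the greatest length of a segment of $A$ with head $i$, or $0$ if there is none. By aperiodicity the $l_i$ are not all equal, so there is an $i$ with $l_i>c:=l_{i+1}$. Let $k\ge1$ be the number of segments $(i,l)$ with $l>c$. Replace each of them by $(i+1,l-1)$, discarding it if $l=1$, and call the result $A'$. Then $A'$ is aperiodic: the head $i$ is absent in lengths $>c$, and the set of heads is unchanged in each length $\le c$. Put $E_A=E_i^{(k)}E_{A'}$.

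The coefficient of $E_A$ at $C=(m,g)$ is a sum over the $k$-subsets $J$ of $\{a\mid g_a=i,\ m_a>0\}$. The term for $J$ is a power of $q$ times the coefficient of $E_{A'}$ at $C'=(m-\ve_J,g+\ve_J)$. We have
\begin{equation}\label{eq:R}
R_{x,l}(C)=R_{x,l}(C')+\delta_{x,i}\,\#\{a\in J\mid m_a\ge l\},
\end{equation}
and a corresponding relation holds between $A$ and $A'$. Suppose the term is nonzero, so that $R(C')\le R(A')$. If $x\ne i$ or $l\le c+1$, then \eqref{eq:R} gives
\[
R_{x,l}(C)\le R_{x,l}(A')+\delta_{x,i}k=R_{x,l}(A).
\]
If $l\ge c+2$, then
\[
R_{i,l}(C)\le R_{i+1,l-1}(C)\le R_{i+1,l-1}(A)=R_{i,l}(A).
\]
This proves (i). If $C$ has multisegment $A$, then \eqref{eq:R} with $(x,l)=(i,c+1)$ forces $m_a>c$ for all $a\in J$. Exactly one $J$ has this property, and for it $C'$ has multisegment $A'$. This proves (ii).

Now let $[m,g]$ be a symbol with multisegment $A$. The operator $E_A$ has degree $|m|$, and
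\[
\sum_{i\in I}R_{i,l}(m',g')=\sum_a\max(m'_a-l+1,0).
\]
Suppose $(E_A)_{m'}(g')\ne0$. By (i), the partition defined by $m'$ is dominated by the one defined by $m$, so $m'\preceq m$. If $m'=m$, then $R(m,g')=R(A)$, so $(m,g')$ has multisegment $A$. If in addition $g'$ lies in $\lambda=gW$, then $g'\in gW_m$.

Let $B_A$ be the monomial $E_A$ with each $E$ replaced by $B$. By (B1) and (ii), $1_\lambda B_A$ has leading weight $m$, and its leading coefficient is a unit on $gW_m$ and zero elsewhere. It is constant on $gW_m$ by Proposition~\ref{prop:lead}(3).
\end{proof}

\begin{thm}\label{thm:image}
Let $r,d\ge1$.
\begin{enumerate}
\item $\LL$ has a $\kk$-basis of monomials indexed by the aperiodic symbols.
\item If $d<N$, then $\LL=\Sc$. If $d\ge N$, then
\[
\LL=\{s\in\Sc\mid\theta_1(s)\text{ is constant}\}\subsetneq\Sc .
\]
\item If $\kk$ is a field and $q$ is not a root of unity, then $\LL=\Psi(\Ui)$.
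\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathbb M=\Sc$ if $d<N$, and $\mathbb M=\{s\in\Sc\mid\theta_1(s)\text{ is constant}\}$ otherwise. Only aperiodic symbols occur in $\mathbb M$. For $d<N$ this is because there are fewer than $N$ segments, and for $d\ge N$ it is Lemma~\ref{lem:upper}. We have $\LL\subseteq\mathbb M$ by Lemma~\ref{lem:const}. By Corollary~\ref{cor:basis}, the elements of Lemma~\ref{lem:lower} form a basis of $\mathbb M$. Hence $\LL=\mathbb M$.

If $d\ge N$, the element $z_N\in\Sc$ has leading weight $N\omega_N$, and its leading coefficient is identically $1$. So a symbol that is not aperiodic occurs in it, and $z_N\notin\LL$.

For (3), put $\mu_i(f)=\sum_a(\delta_{f_a,i}+\delta_{f_a,-i})$. These numbers have sum $2d$ and determine the $W$-orbit of $f$ in $I^d$. The element $K_iK_{i^*}^{-1}$ acts on $M_f$ by $q^{\mu_i(f)-\mu_{i+1}(f)}$, so $\Psi(\Ui)$ contains every $1_\lambda$. The operators $\Psi(B_i)^k/[k]!$ satisfy (B1) and (B2), and $\theta_1$ is multiplicative over $\kk$. The proofs of Lemmas~\ref{lem:const} and~\ref{lem:lower} therefore apply to $\Psi(\Ui)$, and they give $\Psi(\Ui)=\mathbb M$.
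\end{proof}

\section{Schur duality in all ranks}\label{sec:dual}

In this section we compute the centralizer of $\LL$, and we decide when $\LL$ and $Z$ generate $\Sc$.

\subsection{The centralizer of the Lusztig algebra}

\begin{prop}\label{prop:same}
We have $\End_\LL(\TT)=\End_\Sc(\TT)$.
\end{prop}

\begin{proof}
We may assume $d\ge N$. Put $b=B_i^{(d)}$, where $i=0$ if $0\in\II$ and $i=-\frac12$ otherwise. In the first case $b\TT\subseteq v^\circ P$ for $v^\circ=M_{(0,\dots,0)}$. In the second case this holds for $v^\circ=B_{-1}^{(d)}M_{(0,\dots,0)}$, written in the $\jmath\jmath$-numbering. In both cases $v^\circ T_{d-1}=q^{-1}v^\circ$, so $(q+q^{-1})\pi_1(v^\circ)=0$. Hence $\pi_1(v^\circ)=0$ over $\cA$, and so over $\kk$. It follows that $\pi_1b=0$, and Theorem~\ref{thm:image}(2) gives $b\,\Sc\subseteq\LL$.

Next we show that $b\,\Sc$ annihilates no nonzero $v\in\TT$. Among the $M_f$ occurring in $v$, take the one with $f$ smallest for $\prec$. Choose $m$ with $0<m_1<\dots<m_d$ and $f-m\equiv(i+1,\dots,i+1)$. The symbol $[m,f-m]$ is aperiodic because $N\ge2$, so some $s\in\Sc$ has this symbol. The operator $b$ has symbol $[\omega_d,(i,\dots,i)]$. Hence the coefficient of $M_{f-m-\omega_d}$ in $bsv$ equals that of $M_f$ in $v$, which is nonzero.

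Let $\phi\in\End_\LL(\TT)$ and $s\in\Sc$. For $y\in b\,\Sc$, both $y$ and $ys$ lie in $\LL$. So $y\phi s=\phi ys=ys\phi$. By the previous paragraph, $\phi s=s\phi$.
\end{proof}

Put $x=\sum_{w\in\mathfrak S_d}q^{-\ell(w)}T_w$ and $\Delta=\prod_{a<b}(X_b-q^2X_a)$.

\begin{lem}\label{lem:ideal}
We have $\Delta\in\HH_Ax\HH_A$. Moreover, for each $a<b$ the ideal $\HH x\HH$ contains an element of $P$ that is a nonzerodivisor modulo $X_b-q^2X_a$.
\end{lem}

\begin{proof}
For $y\in P$, let $\partial y=\sum_{w\in\mathfrak S_d}\big(y/\prod_{a<b}(X_b-X_a)\big)^w$. Macdonald's formula for the symmetrizer \cite[\S5.5]{Ma03} states that
\[
xyx=q^{-d(d-1)}\,x\,\partial(\Delta y).
\]
By \cite{De73}, there are dual bases $u_k,u_k'$ of $\ZZ[X_1,\dots,X_d]$ over the symmetric polynomials, so that $\sum_k\partial(yu_k)u'_k=y$ for all $y$. Thus $\sum_ku_kxu_k'$ and $q^{-d(d-1)}\Delta$ act in the same way on the polynomial module $x\HH_A=xP$. This module is faithful over $\FF$. So the two elements are equal over $\cA$, and hence over $\kk$.

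If $y\in P\cap\HH x\HH$, then $\Phi_cy\Phi_c=\Phi_c^2\,y^{\sigma_c}$ also lies in $P\cap\HH x\HH$. Start from $\Delta$, and apply this step along a word in $\sigma_0,\dots,\sigma_{a-1}$ for the element $w$ that inverts $X_1,\dots,X_a$. We obtain $\Delta^w$ times conjugates of the elements \eqref{eq:square}, and these conjugates involve only $X_1,\dots,X_a$.

Now substitute $X_b=q^2X_a$. The factors of $\Delta^w$ that mix the first $a$ variables with the others are the $X_{b'}-q^2X_{a'}^{-1}$ with $a'\le a<b'$. So every factor of our element becomes either some $\chi(X_c^{\pm1})$ or a combination of two distinct monomials with unit coefficients. All of these are nonzerodivisors.
\end{proof}

\begin{thm}\label{thm:Hecke}
For all $r,d\ge1$ and all $\kk$, the action of $\HH$ gives an isomorphism
\[
\HH^{op}\simeq\End_\Sc(\TT)=\End_\LL(\TT).
\]
\end{thm}

\begin{proof}
Let $k$ be the smallest positive element of $\II$. Then $k<N/2$, as $r\ge1$. The map $xh\mapsto M_{(k,\dots,k)}h$ sends the $P$-basis $\{xT_w\}$ of $x\HH$, with $w$ minimal in $\mathfrak S_dw$, to the vectors $M_{(\pm k,\dots,\pm k)}$. It therefore identifies $x\HH$ with a summand $1_\lambda\TT$.

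The element $z=\prod_{w\in W}\Delta^w$ is central, and it is a nonzerodivisor on the free $P$-modules $\HH$ and $\TT$. By Lemma~\ref{lem:ideal} we can write $z=\sum_lh_lxh_l'$ with $h_l,h_l'\in\HH$. If $\TT h=0$, then $zh=0$ and so $h=0$. Hence the action is faithful.

Let $\phi\in\End_\Sc(\TT)$. It commutes with $1_\lambda$ and $z$, so it preserves $x\HH$. Put
\[
h=z^{-1}\sum_lh_l\,\phi(xh_l')\in\HH[z^{-1}].
\]
For $v\in\TT$, the map $x\HH\to\TT$, $u\mapsto vh_lu$, extends by zero to an element of $\Sc$. Hence
\[
\phi(v)z=\phi(vz)=\sum_lvh_l\,\phi(xh'_l)=vhz .
\]
So $\phi$ is right multiplication by $h$. In particular, $\HH x\HH\,h\subseteq\HH$.

Write $h=\sum_wy_wT_w$ with $y_w\in P[z^{-1}]$. Then $(P\cap\HH x\HH)\,y_w\subseteq P$. Observe that if $\pi'y$ and $\pi''y$ lie in $P$, where $\pi'\in P$ is a nonzerodivisor and $\pi''\in P$ is a nonzerodivisor modulo $\pi'$, then $y\in P$. Indeed, $\pi''(\pi'y)=\pi'(\pi''y)$ forces $\pi'y\in\pi'P$. By Lemma~\ref{lem:ideal}, this observation removes the factors $X_b-q^2X_a$ from the relation $\Delta y_w\in P$ one at a time. Thus $y_w\in P$ for all $w$, and $h\in\HH$.
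\end{proof}

\subsection{Adjoining central elements}
Fix $1\le j\le p$ and $h\in\II^{d-jN}$. Let $\rho(s)$ be the diagonal entry of $\theta_j(s)$ at $h$. Write $e_l(t)=e_l(t_1,\dots,t_j)$, $e_j(X)=e_j(X_1,\dots,X_d)$ and $\gamma=(-q)^{N-1}$.

\begin{lem}\label{lem:rho}
We have $\rho(Y_{l\bd})=\gamma^le_l(t)$, and $\rho(Y_\bn)=0$ for $\bn\notin\NN\bd$. Moreover,
\[
\rho(e_j(X))\in\nu_j\,e_j(t)+\kk[e_1(t),\dots,e_{j-1}(t)].
\]
\end{lem}

\begin{proof}
Subtracting $1$ from some entries of $\bu$ leaves distinct residues only if no entry or every entry is changed. So only unions of blocks $J$ contribute to $\rho(Y_\bn)$. For these $\eta(g,J)=0$, and $\pi(M_{\bu-1^N})=\gamma t$. This gives the first two formulas. Finally, $\rho(e_j(X))$ is the coefficient of $u^j$ in $\prod_{a=0}^{N-1}\big(\sum_le_l(t)\,q^{2al}u^l\big)$.
\end{proof}

\begin{prop}\label{prop:center}
Suppose $\nu_1,\dots,\nu_p$ are invertible. Then every $Y_\bn$ has a lift in $\Sc'=\LL[z_1,\dots,z_p]$, and $\Sc'=\Sc$.
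\end{prop}

\begin{proof}
The second claim follows from the first, by Lemma~\ref{lem:Y}(2) and Corollary~\ref{cor:basis}. The first claim is preserved by base change, so we may take $\kk=\cA[\nu_1^{-1},\dots,\nu_p^{-1}]\subset\FF$.

We use induction on $|\bn|\le d$. If $\bn\notin\NN\bd$, then $n_i>n_{i+1}$ for some $i$, and Lemma~\ref{lem:Serre} with (B1) provides a lift. So let $\bn=j\bd$ with $1\le j\le p$. We may assume that all other $Y_{\bn'}$ with $|\bn'|\le jN$ have lifts in $\Sc'$. Call these operators \emph{known}.

The element $z_j$ lifts $e_j(X)$, which has degree $jN$. By Lemma~\ref{lem:Y}(2), each symbol $[m,g]$ with $|m|=jN$ and $m\ne\omega_{jN}$ is the symbol of a product of idempotents and known operators. Subtract multiples of lifts of such products from $z_j$ until the leading weight is $\preceq\omega_{jN}$. Then apply Lemma~\ref{lem:Y}(1), and subtract lifts of the known terms. We find that an operator $\sum_\lambda c_\lambda1_\lambda Y_{j\bd}$ has a lift in $\Sc'$, where $c_\lambda\in\kk$ and
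\begin{equation}\label{eq:ej}
e_j(X)=\sum_\lambda c_\lambda1_\lambda Y_{j\bd}+Q .
\end{equation}
Here $Q$ is a linear combination of products of idempotents and known operators.

Suppose $1_\lambda Y_{j\bd}\neq0$. Then we can choose $h$ with $(h,\bu,\dots,\bu)\bmod N\in\lambda$. The known operators are homogeneous components of elements of $\Sc$, and the generators of $\HH_A$ are homogeneous. So the known operators commute with $\HH_A$. They also never raise an entry of $f$. Hence $\rho$ is multiplicative on the algebra that they generate together with the idempotents. By Lemma~\ref{lem:rho}, $\rho(Q)\in\kk[e_1(t),\dots,e_{j-1}(t)]$. Applying $\rho$ to \eqref{eq:ej} now gives $\nu_j=\gamma^jc_\lambda$, so $c_\lambda$ is a unit. Therefore each $1_\lambda Y_{j\bd}$ has a lift in $\Sc'$, and so does their sum.
\end{proof}

\begin{lem}\label{lem:integral}
Every $Y_\bn$ has a lift in $\Sc$ that is defined over $\cA$.
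\end{lem}

\begin{proof}
We may assume $1\le|\bn|\le d$. Put $m=\omega_{|\bn|}$, and let $\Sc_{\preceq m}$ consist of the elements of $\Sc$ with support $\preceq m$. By Proposition~\ref{prop:lead}(1), these are supported in a fixed finite set. So there is a map $\varphi$ of finite free $\cA$-modules, given by the commutators with the $T_a$, such that $\Sc_{\preceq m}=\ker(\varphi\otimes\kk)$ for every $\kk$.

Over any field, $\dim\Sc_{\preceq m}$ is at most the number of symbols of weight $\preceq m$, by Proposition~\ref{prop:lead}. Over $\FF$ equality holds, by Proposition~\ref{prop:center} and Lemma~\ref{lem:Y}(2). By semicontinuity, equality holds over every residue field of $\cA$. As $\cA$ is reduced, the cokernel of $\varphi$ is projective, so $\ker\varphi$ commutes with base change.

The map $s\mapsto s_m$ from $\Sc_{\preceq m}$ to the $W_m$-invariant functions is onto over every residue field, by the same dimension count. Hence it is onto over $\cA$. Now apply Lemma~\ref{lem:Y}(1).
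\end{proof}

\begin{thm}\label{thm:center}
We have $\Sc=\LL Z$ if and only if $\nu_1,\dots,\nu_p$ are invertible in $\kk$, and in that case $\Sc=\LL[z_1,\dots,z_p]$. If $\Sc=\LL[y_1,\dots,y_k]$ with all $y_l\in Z$, then $k\ge p$.
\end{thm}

\begin{proof}
Sufficiency is Proposition~\ref{prop:center}. Suppose that $\Sc=\LL Z$ and that $\nu_j$ is not invertible, for some $j\le p$. Let $y$ be the lift of $Y_{j\bd}$ from Lemma~\ref{lem:integral}. The relation $y\in\LL Z$ survives base change to an algebraically closed field $K$ in which $\nu_j=0$.

Let $\tau$ run over the $jN$ elements $q^{2a}t_b$, where $0\le a<N$ and $1\le b\le j$. By Lemma~\ref{lem:const}, $\rho(y)$ is a symmetric polynomial in the $\tau+\tau^{-1}$. Equivalently, it is a polynomial in the coefficients of $\prod_\tau(u-\tau)(u-\tau^{-1})$.

Substitute $t_b=\zeta_bt$, where $\prod_b(u-\zeta_b)=u^j-1$. Let $e$ be the order of $q^{2j}$ if $q^{2j}\ne1$, and the characteristic of $K$ otherwise. Since $\nu_j=0$, we have $e>1$ and $e\mid N$. In both cases
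\[
\prod_\tau(u-\tau^{\pm1})=\prod_{a=0}^{N-1}(u^j-q^{\pm2aj}t^{\pm j})=(u^{je}-t^{\pm je})^{N/e}.
\]
So $\rho(y)$ specializes into $K[t^{\pm je}]$. But by Lemma~\ref{lem:rho} its highest term is a nonzero multiple of $t^j$. This contradiction proves necessity.

For the last claim, let $p\ge1$. The inclusion $Z\subseteq\LL[y_1,\dots,y_k]$ survives base change to a field $K$. Set $X_1=\dots=X_{d-pN}=1$ in the target of $\pi_p$. Then $P$ acts there through a surjection $y\mapsto\bar y$ onto $K[t_1^{\pm1},\dots,t_p^{\pm1}]$. For $s\in\LL$ and $y\in Z$, the matrix $\theta_p(sy)$ becomes $\bar y$ times a constant matrix. Taking a diagonal entry, we obtain $\bar Z\subseteq K[\bar y_1,\dots,\bar y_k]$. Since $P$ is finite over $Z$, the ring $\bar Z$ has transcendence degree $p$. Hence $k\ge p$.
\end{proof}

Theorems~\ref{thm:image}, \ref{thm:Hecke} and~\ref{thm:center} together prove the Main Theorem.

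\subsection{Specialization to fields}
The following statement is in terms of $\Ui$ itself. It applies to $\FF$ and to the specializations of types B, C and D in \cite[\S3.3]{FL3W2}.

\begin{cor}
Let $\kk$ be a field in which $q$ is not a root of unity, let $q_0,q_1\in\kk^\times$ be arbitrary, and let $r,d\ge1$. Then $\End_{\Ui}(\TT)\simeq\HH^{op}$, and $\Psi:\Ui\to\End_\HH(\TT)$ is onto if and only if $d<N$. For every $d$, the algebra $\widetilde{\mathbb U}=\Ui\otimes\kk[z_1,\dots,z_p]$ satisfies the Schur duality
\[
\widetilde{\mathbb U}\twoheadrightarrow\End_\HH(\TT),\qquad \End_{\widetilde{\mathbb U}}(\TT)\simeq\HH^{op}.
\]
\end{cor}

\begin{proof}
All $\nu_j$ are nonzero, so this follows from the Main Theorem.
\end{proof}

\section{A variant in affine type A}\label{sec:A}

The algebra $\Sc_A=\End_{\HH_A}(\TT)$ is the affine $q$-Schur algebra of type A, and our $N$ takes every value $\ge2$. The following theorem was proved in \cite{FH26} for fields of characteristic zero in which $q$ is not a root of unity.

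\begin{thm}
For all $N\ge2$ and $d\ge1$, every commutative ring $\kk$ and every unit $q\in\kk$, we have $\End_{\Sc_A}(\TT)\simeq\HH_A^{op}$.
\end{thm}

\begin{proof}
For $1\le a\le d$, let $x_a$ be the symmetrizer of $\mathfrak S_a\times\mathfrak S_{d-a}$, so that $x_d=x$. Since $N\ge2$, each $x_a\HH_A$ is a summand of $\TT$. Put $z=\prod_{w\in\mathfrak S_d}\Delta^w$. As in the proof of Theorem~\ref{thm:Hecke}, the action is faithful, and each $\phi\in\End_{\Sc_A}(\TT)$ is right multiplication by some $h\in\HH_A[z^{-1}]$. Hence $\HH_Ax_a\HH_A\,h\subseteq\HH_A$ for all $a$.

Apply the first part of Lemma~\ref{lem:ideal} to each factor of $\mathfrak S_a\times\mathfrak S_{d-a}$. It shows that $\HH_Ax_a\HH_A$ contains
\[
\prod_{c<c'\le a}(X_{c'}-q^2X_c)\prod_{a<c<c'}(X_{c'}-q^2X_c).
\]
This is a nonzerodivisor modulo $X_b-q^2X_a$ for every $b>a$. The last paragraph of the proof of Theorem~\ref{thm:Hecke} now gives $h\in\HH_A$.
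\end{proof}

\end{document}
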